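\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Dcal}{\mathcal{D}}

\title{Bridge bisections with divides from a single braided level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aranda, Cahn, Roy and Zhang proved that a positive ascending surface in a 4-dimensional Weinstein domain can be isotoped into bridge position with respect to a bisection with divides. We give a simpler proof. All saddles are moved to one level, and this singular level is braided with all of its vertices on one page. The bridge position can then be read off directly. The proof uses no banded unlinks, dual bands, open book foliations, or uniqueness theorem for symplectic disks.
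\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By theorems of Rudolph \cite{Ru} and Boileau--Orevkov \cite{BO}, the links that bound complex curves in the 4-ball are exactly the quasipositive links. Hayden \cite{Ha} extended one direction to Stein domains by studying positive ascending surfaces, which are movies of transverse links with positive births and saddles. Aranda, Cahn, Roy and Zhang recently showed that every such surface can be cut into two trivial systems of symplectic disks. This note gives a simpler proof of their theorem.

\begin{theorem}[{\cite[Thms.~1.1 and 6.4]{ACRZ}}]\label{thm:main}
Let $W$ be a 4-dimensional Weinstein domain, and let $\Tcal$ be any bisection with divides obtained from its handle decomposition. Every positive ascending surface in $W$ is isotopic to a surface in bridge position with respect to $\Tcal$. The isotopy passes through positive ascending surfaces and is transverse on the boundary.
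\end{theorem}

As in \cite[Props.~3.7 and 3.9]{ACRZ}, a Weinstein homotopy accompanies the isotopy. Here it is needed only in the last step. It fixes the Liouville form and the bisection, and changes the Morse function only inside the first sector. Theorem~\ref{thm:precise} is the precise statement.

The proof rests on one observation. Suppose that all saddles lie in one level, which is then a 4-valent graph $G$. Suppose also that $G$ is braided in the open book of the bisection, with all its vertices on \emph{one page}. A strand passes that page only once as it crosses the half-open book containing it. So this half meets $G$ in disjoint arcs and crosses. These thicken to the disks of the second sector, whose boundaries are closures of the trivial 1-braid and of the 2-braid $\sigma_1$. The first sector contains only births.

\subsection{Scientific context}
Bisections with divides are due to Islambouli--Starkston \cite{IS}, and bridge position for surfaces to Meier--Zupan \cite{MZ}. The proof in \cite{ACRZ} adapts the banded unlink method of \cite{MZ} and its braided version \cite{ACCP}. It encodes the surface by a transverse banded unlink, using the band cobordisms of Etnyre--Golla \cite{EG} and Eliashberg's uniqueness theorem for symplectic disks \cite{El}. It braids the unlink and the bands using Pavelescu's theorem \cite{Pa} and the proof of \cite[Thm.~1.3]{Ha}. The bands may then cross when projected to a page, so an induction with up to two Markov stabilizations per band makes them dual to the braid. A second induction, by destabilizations, identifies the link in the second sector.

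The techniques used below have earlier sources. Putting all saddles in one level is classical for smooth surfaces \cite{KSS}, and Jab{\l}onowski \cite{Ja} studied braided forms of the resulting graph. Lemma~\ref{lem:slide} is a contact version of the rearrangement argument in \cite[Thm.~4.1]{Mi}; see \cite{BP} for the smooth embedded case. The closest precedent for Proposition~\ref{prop:braid} is \cite[Thm.~1.4]{Ha}, which adapts an open book to the critical levels of a surface. The edges of $G$ are braided by Bennequin's method \cite{Be}, with wrinkles as in \cite{OS,Pa}. Making an ascending surface symplectic by stretching goes back to \cite{BO,Ha}.

\subsection{Main results}
The simplification is to place all the saddles on one page \emph{before} braiding anything. Both inductions then disappear. Since we move the surface itself, there is also no need to recover it from a diagram.

Proposition~\ref{prop:level} moves the saddles to one level, and Proposition~\ref{prop:braid} braids that level. We prove both from isotopy extension and general position. In particular, we do not quote the transverse Alexander theorem, because the braiding must fix the vertices and avoid the attaching link of the 2-handles. Section~\ref{sec:proof} deduces the theorem.

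\section{Background on contact and symplectic manifolds}

We use two basic tools; see \cite[Ch.~2]{Ge}. By \emph{isotopy extension}, an isotopy of transverse or Legendrian curves is induced by a contact isotopy supported near the points that move. Contact vector fields span every tangent space, so \emph{general position} can be achieved by small contact isotopies.

\subsection{Weinstein domains}
Let $(W,\lambda,\rho)$ be a Weinstein domain, with symplectic form $\omega=d\lambda$, Liouville field $Z$, and Morse function $\rho$. Its handles are attached as in a Kirby--Weinstein diagram. Thus a regular level $Y\cong\#^k S^1\times S^2$ separates the critical points of index at most $1$ from those of index $2$, and the 2-handles are attached along a Legendrian link $\Lambda\subset Y$. Let $C$ be the union of their cocores, which are disjoint Lagrangian disks.

Reparametrize $\rho$ so that $\partial W=\rho^{-1}(1)$, $Y=\rho^{-1}(-1)$, and $\rho^{-1}[-2,-1]$ is a collar of $Y$. The flow of $Z_0=Z/d\rho(Z)$ takes levels to levels and preserves their contact structures $\xi=\ker\lambda$. It gives coordinates $(y,t)$, with $y\in Y$ and $t=\rho$, on the union of the trajectories that meet $Y$. This union contains
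\[
P=\bigl(Y\times[-2,-1]\bigr)\cup\bigl((Y\setminus\Lambda)\times[-1,1]\bigr).
\]
In these coordinates $\lambda=g\alpha$, where $\alpha=\lambda|_Y$, $g>0$ and $\partial_tg>0$.

\subsection{Open books and bisections with divides}\label{sec:bisection}
A \emph{contact Heegaard splitting} $Y=H_1\cup_\Sigma H_2$ is a decomposition into standard neighborhoods of two Legendrian graphs, called the cores. Each $H_i$ can be shrunk into any neighborhood of its core by a contact isotopy supported near $H_i$. The $H_i$ are the two halves of an open book supporting $\xi$, with binding $\Gamma$ and fibration $\theta$; see \cite{To} and \cite[Sec.~2.1]{IS}.

Fix any such splitting with $\Lambda$ in the core of $H_2$. Splittings are taken up to isotopy of $\Sigma$ through convex surfaces, so we may use the usual model:
\begin{itemize}
\item on a tube about $\Gamma$, we have $\xi=\ker(dz+r^2d\theta)$;
\item $H_2\setminus\Gamma=F\times[-\frac\pi2,\frac\pi2]$ with $\xi=\ker(d\theta+\beta)$, where $\beta$ is a Liouville form on the open page $F$, equal to $r^{-2}dz$ near $\Gamma$;
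\item $\Lambda\subset F\times\{0\}$.
\end{itemize}
The splitting determines the pages only up to isotopy, and we will bend those in the interior of $H_2$.

Let $V$ be the Liouville field of $\beta$. Let $K\subset F$ be the set of points whose forward $V$-trajectories do not approach $\Gamma$. This set is compact and invariant, so it has area zero. It contains $\Lambda$, which is tangent to $V$. The flow of $V$ gives coordinates
\[
F\setminus K=\Gamma\times(0,\infty),\qquad \beta=u\,dz,\qquad u=r^{-2}\ \text{near }\Gamma .
\]

The splitting determines a \emph{bisection with divides} $\Tcal$, whose second sector is a collar of $H_2$ together with the 2-handles \cite[Thm.~3.1]{IS}. These are the bisections in Theorem~\ref{thm:main}; see \cite[Sec.~4.3.1]{ACRZ}. To place $\Tcal$ inside $W$, take a function $\ell\colon H_2\to[-1,1]$ that equals $-1$ outside a thin collar of $\Sigma$ and rises to $1$ at $\Sigma$. Let $W_2$ be the part of $W$ above the graph of $\ell$, and let $W_1$ be the closure of the rest.

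The Liouville flow identifies $W_1\cap\partial W$ with $H_1$ and $W_1\cap W_2$ with $H_2$. The third handlebody $H_3=W_2\cap\partial W$ is the Legendrian surgery on $H_2$ along $\Lambda$. Its pages agree with those of $H_2$ outside an arbitrarily small neighborhood of $\Lambda$, where a right-handed Dehn twist is inserted along each component \cite{Et}. Thus $\partial W_2=H_3\cup\overline H_2$ has an open book whose monodromy is the product $D_\Lambda$ of these twists. This open book supports the contact structure of $\partial W_2$.

\subsection{Braids and bridge position}
A \emph{braid} in an open book, or in half of one, is a link or tangle positively transverse to the pages. A closed braid determines a transverse link up to transverse isotopy. It is encoded, up to conjugation, by its \emph{pointed monodromy}, the return map of a page with the strands marked \cite[Sec.~2.2]{Ha}. A \emph{max-$sl$ unlink} is a link transversely isotopic to an unlink in a Darboux ball whose components all have self-linking number $-1$.

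\begin{definition}[{\cite[Defs.~4.3 and 4.4]{ACRZ}}]\label{def:bridge}
A surface $S\subset W$ is in \emph{bridge position} with respect to $\Tcal$ if
\begin{enumerate}
\item $\tau_i=S\cap H_i$ is a braid for $i=1,2,3$;
\item for $i=1,2$, the surface $\Dcal_i=S\cap W_i$ is a union of disks whose boundary is a max-$sl$ unlink in $\partial W_i$;
\item these disks are symplectic.
\end{enumerate}
\end{definition}

\section{Ascending surfaces in Weinstein domains}

\begin{definition}[{\cite{BO,Ha}; see also \cite[Sec.~7]{JMZ}}]
A compact, oriented, properly embedded surface $S\subset W$ is \emph{ascending} if it avoids the critical points of $\rho$, the function $\rho|_S$ is Morse with only interior critical points, and $d\rho\wedge\lambda>0$ on $S$ away from those points. It is \emph{positive} if $\omega>0$ on $T_pS$ at each critical point $p$ of $\rho|_S$.
\end{definition}

At a critical point $T_pS=\xi_p$, since otherwise $d\rho\wedge\lambda$ would change sign. The characteristic foliation $\ker\lambda|_S$ is directed by a vector field along which $\rho$ increases. Its zeros are the critical points, and they have positive divergence. Hence $\rho|_S$ has no interior maxima. At a saddle the zero has index $-1$ and a nonzero eigenvalue. By the center manifold theorem it is topologically an ordinary saddle, with two rising and two falling separatrices.

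Unless stated otherwise, an \emph{isotopy} of $S$ passes through surfaces that are positive ascending for $(\lambda,\rho)$. It is then automatically transverse on the boundary. Write $S_t=S\cap\rho^{-1}(t)$. There are two obvious kinds of isotopy. We can apply contact isotopies to the levels. In flow coordinates we can also \emph{retime} $S$, replacing $S_t$ by $S_{h(t)}$. Here $h$ is nondecreasing, and $h'(t)>0$ whenever $h(t)$ is a critical value of $\rho|_S$. The isotopy is given by the linear homotopy from the identity to $h$, provided the surfaces stay in the coordinate region.

\begin{proposition}\label{prop:level}
Every positive ascending surface is isotopic to one that lies in $P$, has all its minima in $\{t<-1\}$, and has all its saddles in $\{t=0\}$.
\end{proposition}

\subsection{Sliding a point}
By general position, $S$ meets $C$ transversally in finitely many interior points, none of them critical for $\rho|_S$. Call these points and the saddles \emph{marked}.

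Let $p$ be a marked point at level $a$. Since $Z$ is not tangent to $S$ at $p$, there is a flow box about $p$ in which each trajectory meets $S$ at most once. Take $a'>a$ close to $a$. The characteristic leaves rising from $p$ (two for a saddle, one otherwise) reach level $a'$ inside the box. Their projection along $Z$ to that level is an arc $\gamma_p$, which meets $S\cup C$ only at its endpoints. Retime $S$ near level $a'$ so that it is stationary there. Each trajectory in the box still meets $S$ in a connected set.

A \emph{vertical field} is a vector field obtained from $Z_0$ by adding a contact vector field on each level. Its flow also preserves the levels and their contact structures.

\begin{lemma}\label{lem:slide}
Let $X$ be a vertical field tangent to $C$ and equal to $Z_0$ below level $a'$. Suppose that $X$ carries $\gamma_p$ up to a level $b'>a'$, and is tangent to $S$ near the strip swept out. Then an isotopy moves $p$ to any given level in $(a,b')$ without creating critical or marked points. It is supported arbitrarily near the $X$-trajectories through $\gamma_p$ between levels $a$ and $b'$. The same holds with up and down exchanged.
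\end{lemma}

\begin{proof}
Use the flow of $X$ to write a thin tube about these trajectories as $O\times[a-\eta,b']$, and let $\alpha_O$ be a contact form on $O$. Write the inclusion of $S$ in the tube as $(y,f)$. The ascending condition is $df\wedge y^*\alpha_O>0$. The foliation $\ker y^*\alpha_O$ is the characteristic foliation below level $a'$ and is vertical above it. Each vertical segment that meets $S$ does so in a point or in an interval of a leaf.

Choose a function $\mu$ on this part of $S$, with values in $[0,1]$, that is constant on leaves, is supported near the leaves through $p$, and equals $1$ near them. For small $\eta$ it vanishes near the sides of the tube. Let $\psi$ be a diffeomorphism of $[a-\eta,b']$ that is the identity near the ends and takes $a$ to the desired level. Replace $(y,f)$ by $(y,f_s)$, where
\[
f_s=f+s\mu\cdot\bigl(\psi(f)-f\bigr),\qquad 0\le s\le1 .
\]
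Since $d\mu\wedge y^*\alpha_O=0$, we have
\[
df_s\wedge y^*\alpha_O=\bigl(1-s\mu+s\mu\,\psi'(f)\bigr)\,df\wedge y^*\alpha_O ,
\]
and the factor in parentheses is positive. The order of points on each vertical segment is preserved, so the surface stays embedded. Near a saddle only the height is reparametrized, so the saddle stays nondegenerate and positive. Finally, $C$ is vertical, so the same points of $S$ lie on $C$ throughout.
\end{proof}

\subsection{Putting the saddles in one level}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Call a point \emph{special} if it is marked, a minimum of $\rho|_S$, or a critical point of $\rho$. Let $a$ be the lowest level with a marked point, and suppose that $b>a$ is the next level with a special point. Form the disjoint arcs $\gamma_p$ of the marked points at level $a$.

Between these levels $S$ is a transverse isotopy in the complement of $C$. By isotopy extension there is a vertical field $X$ tangent to $S\cup C$. It differs from $Z_0$ only near $S$, and not where $S$ is stationary. Over a short range of levels we may add to $X$ a contact vector field tangent to $S\cup C$. This lets us slide the endpoints of the arcs along $S\cup C$ and put their interiors in general position. There are two cases.

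\emph{Level $b$ contains marked points.} Form their arcs, using the falling leaves, in a level $b'$ just below $b$. Take $X$ as above between $a'$ and $b'$, and equal to $Z_0$ elsewhere. By general position the two families of arcs sweep out disjoint strips. Lemma~\ref{lem:slide} moves the marked points of both levels to one level between them.

\emph{Level $b$ contains no marked point.} Choose $X$ as above up to a level slightly beyond $b$, ignoring the small disks of $S$ born at level $b$. Consider the points of level $a'$ whose trajectories run into a special point at level $b$. Since $\rho$ has indices at most $2$, they form finitely many points and circles, and these are disjoint from $S\cup C$. By general position the arcs miss them. Then Lemma~\ref{lem:slide} applies with $b'$ slightly greater than $b$, and moves the marked points of level $a$ to one level just above $b$.

In both cases fewer special points remain strictly above the lowest marked level. Repeat until none remain. Then apply Lemma~\ref{lem:slide} once more, moving the saddles up to a common level $b$ and the points of $S\cap C$ higher still. (If there are no marked points, take $b$ close to $1$.) All minima of $\rho|_S$ and all critical points of $\rho$ now lie below $b$.

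Retime above level $b$, with $h(1)$ slightly greater than $b$. This pushes the points of $S\cap C$ out through the boundary. By general position $S$ also misses the stable manifolds of the critical points of index at most $1$, which form a graph. Every point of $S$ now lies on a trajectory through $Y$.

Finally, retime by an increasing diffeomorphism $h$ of $(-\infty,1]$ with $h(-2)<\min\rho$, with $h(-1)$ slightly less than $b$, and with $h(0)=b$. Points of $S$ below level $h(-1)$ move along their trajectories into $Y\times(-2,-1)$. The other points lie above all critical points of $\rho$, so their trajectories contain every height in $[-1,1]$. The retiming is therefore defined, and it gives the required surface.
\end{proof}

\section{Braiding the level of the saddles}

Let $S$ be as in Proposition~\ref{prop:level}. Then $G=S_0$ is a graph in $Y\setminus\Lambda$ with a 4-valent vertex at each saddle. Its edges, among which we count any circle components, are positively transverse to $\xi$. A contact isotopy of $Y$ that preserves $\Lambda$ can be applied to all levels at once, and it keeps $S$ inside $P$.

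\begin{proposition}\label{prop:braid}
After such a contact isotopy, and an isotopy of the pages in the interior of $H_2$ through supporting open books, the following hold.
\begin{enumerate}
\item Each vertex lies on the page $\theta=0$, and $\ell=-1$ near it. Near the corresponding saddle, $S$ is given by $t+i\theta=w^2$, where $w$ is a positively oriented complex coordinate on a disk in $F\setminus\Lambda$.
\item The graph $G$ misses $\Gamma$, and its edges are positively transverse to the pages.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the vertices.} By general position $G$ misses the core of $H_1$. The inverse of a contact isotopy shrinking $H_1$ then moves $G$ into the interior of $H_2$. There the contact vector field $-(\theta\partial_\theta+V)$ is tangent to $\Lambda$ and contracts compact sets toward $K\times\{0\}$. A cutoff of this field moves $G$ into the interior of the region where $|\theta|<\frac1{10}$ and $\ell=-1$. By general position the vertices project to distinct points of $F\setminus\Lambda$.

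At a saddle $T_pS=\xi_p$, so $S$ is locally a graph over a disk in $F$. By positivity the projection preserves orientation. In an oriented Morse coordinate $w$, the graph is
\[
t=\operatorname{Re}w^2,\qquad\theta=\theta_0(w).
\]
Choose a function $e$ on $F$, supported in these disks, with $|e|<\frac1{10}$ and with $e=\operatorname{Im}w^2-\theta_0$ near their centers. Choose $\chi(\theta)\in[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ near $\pm\frac\pi2$, with $|\chi'|\le2$. Replace the fibration $\theta$ by $\theta+\chi(\theta)e$.

The pages stay transverse to the Reeb field $\partial_\theta$, so they still support $\xi$. They are unchanged near $\Sigma$ and $\Lambda$. Condition (1) now holds. Moreover, $G$ lies in the new slab $F\times(-\frac14,\frac14)$, on which $\xi=\ker(d\theta+\beta-de)$. Rename $\beta-de$ as $\beta$, and define $V$, $K$ and $(z,u)$ using this form. We still have $\Lambda\subset K\times\{0\}$.

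It remains to braid the edges by a transverse isotopy that is fixed near the vertices, keeps $G$ embedded, and avoids $\Lambda$. Isotopy extension then gives the required contact isotopy.

\emph{Step 2: wrinkles.} Call a point of an edge \emph{bad} if $\dot\theta\le0$ there. By (1), the bad points form a compact set away from the vertices. At a bad point, transversality makes $\beta$ positive on the edge.

Consider a compact piece of an edge on which $\beta$ is positive. For small $\eta$, we may add to $\theta$ any function $\epsilon$ that vanishes near the ends and satisfies $|\epsilon|\le\eta$ and $\dot\epsilon\ge-\eta$. The piece stays transverse as $\epsilon$ is turned on. The graph stays embedded, because the change is $C^0$-small and the piece keeps its immersed projection to $F$. Call this a \emph{wrinkle}. There is no upper bound on $\dot\epsilon$.

Cover the bad set by the interiors of finitely many disjoint pieces of this kind. Their projections to $F$ are transverse to $V$. Since $K$ is invariant and has area zero, the parameters lying over $K$ form a closed set of measure zero. Let $\dot\epsilon$ be a tall bump of small integral around the bad points over $K$, minus a low bump of the same integral on an interval not over $K$. After this wrinkle no bad point lies over $K$. In particular, $\dot z>0$ at every bad point.

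Wrinkle at finitely many further points to cut the bad set into short parts. It now lies in the interiors of disjoint compact arcs $A_1,\dots,A_n$ in $(F\setminus K)\times(-\frac14,\frac14)$, on each of which $\dot z>0$ and $z$ is injective. Steps 3 and 4 remove the bad points of $A=A_1$ while preserving these conditions for the other arcs. Repeating them proves (2).

\emph{Step 3: clearing the way to the binding.} From each point of $A$, follow the ray along which $u$ increases and $(z,\theta)$ is fixed. These rays are disjoint and miss $\Lambda$. Call a point \emph{blocked} if its ray meets $G$ again. By general position only finitely many points are blocked. Each is blocked by a single edge with $\dot z\ne0$, whose $(z,\theta)$-projection crosses that of $A$ transversally.

Near a bad blocked point, write the projections of $A$ and of the blocking edge as graphs $\theta_1(z)$ and $\theta_2(z)$ crossing at $z=0$. Their $u$-coordinates satisfy $u_1<u_2$. Wrinkle $A$ by a function $\epsilon(z)$ of small support, with $z\epsilon(z)\ge0$ and $\epsilon'(0)$ large.
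\begin{itemize}
\item If the blocking edge has $\dot z>0$, wrinkle it by the same function. Then $\theta_1-\theta_2$ is unchanged.
\item If it has $\dot z<0$, transversality gives $\theta_2'<-u_2<-u_1<\theta_1'$. Then $\theta_1+\epsilon-\theta_2$ has the sign of $z$.
\end{itemize}
In both cases no new crossing appears, and the blocked point is no longer bad. For small $\eta$, no bad point appears outside the interiors of the $A_j$.

\emph{Step 4: crossing the binding.} The bad points of $A$ now lie in the interiors of finitely many disjoint compact subarcs $I$ with no blocked points. Increase $u$ on a small neighborhood of each $I$, until $I$ lies at a small constant distance $r$ from $\Gamma$. This keeps $G$ embedded, and it preserves $\dot\theta+u\dot z>0$ because $\dot z>0$.

Choose $\tilde\theta\colon I\to\mathbb R$, independent of $r$, that has positive derivative and agrees with $\theta$ modulo $2\pi$ near $\partial I$. Keeping $z$ fixed, move $I$ in the normal disks of $\Gamma$ by
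\[
r\bigl((1-s)e^{i\theta}+se^{i\tilde\theta}\bigr),\qquad 0\le s\le1 .
\]
The standard contact form of the tube takes the value $\dot z+O(r^2)$ on these arcs, so they are transverse for small $r$. The graph stays embedded, because $z$ is injective on $A$ and the rest of $G$ lies outside the tube of radius $r$. At the end $A$ misses $\Gamma$ and has no bad points.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The following is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $\Tcal$ be as in Section~\ref{sec:bisection}, and let $S$ be positive ascending in $(W,\lambda,\rho)$. There is an isotopy $S^s$ from $S$ to a symplectic surface $S^1$ in bridge position with respect to $\Tcal$. Each $S^s$ is positive ascending for $(\lambda,\rho_s)$, where $(\lambda,\rho_s)$ is a Weinstein homotopy with $\rho_0=\rho$ and with $\rho_s=\rho$ on $\{\rho\ge-1\}$.

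If $S$ is symplectic, then $S$ and $S^1$ are also isotopic through symplectic surfaces with transverse boundary.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:level} and~\ref{prop:braid}, and take the surgery neighborhood of $\Lambda$ to miss $G$. Retime $S$ by an increasing function $h$ with $h(-2)=-2$ and $h(t)=\delta t$ on $[-1,1]$, where $\delta>0$ is small. This isotopy stays in $P$. Call the result $S'$.

Fix small balls about the vertices. Over these balls, the part of $S'$ with $t\ge-1$ is given by
\begin{equation}\label{eq:model}
w^2=\delta t+i\theta .
\end{equation}
Away from the vertices it converges smoothly to $G\times[-1,1]$ as $\delta\to0$. We check Definition~\ref{def:bridge} for small $\delta$.

\emph{The tangles.} Outside the balls, $\tau_1$ is $C^1$-close to $G\cap H_1$, and $\tau_2$ and $\tau_3$ are $C^1$-close to $G\cap H_2$. Inside the balls, $\tau_2$ and $\tau_3$ are given by \eqref{eq:model} with $t=-1$ and $t=1$. So all three are braids.

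\emph{The first sector.} Below level $-1$ the only critical points are minima, so this part of $S'$ is a union of disks. Between that level and $\partial W_1$ the surface is nearly vertical. Hence $\Dcal_1$ is a union of disks, and $\partial\Dcal_1$ is transversely isotopic to $S'_{-1}$.

The link $S'_{-1}$ arises from the empty link by transverse isotopies and births in $Y$. A newborn circle lies in an arbitrarily small Darboux ball missing the other components. In that ball it bounds a disk, the projection of $S'$, whose characteristic foliation has a single singular point, which is positive. So the circle is an unknot with $sl=-1$. Sufficiently small balls can be moved anywhere in the complement of a link by contact isotopy. Each birth therefore takes a max-$sl$ unlink to a max-$sl$ unlink.

\emph{The second sector.} The function $\theta$ increases along the edges of $G$ and vanishes at every vertex. So no edge of $G\cap H_2$ joins two vertices, or a vertex to itself. Each component of $G\cap H_2$ is thus an arc, or a cross with one vertex. The corresponding component of $\Dcal_2$ is a strip, or the saddle \eqref{eq:model} with its four arms extended. Both are disks.

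Fix a thin slab $|\theta|\le\eta$, independent of $\delta$, in which these components lie over disjoint disks in $F\setminus\Lambda$. Outside the slab $\tau_2$ and $\tau_3$ agree up to a small braid isotopy, so those parts cancel in the closed braid $\tau_3\cup\overline\tau_2$. Inside the slab, an arc contributes a fixed marked point. By \eqref{eq:model}, a cross contributes the motion of the roots of $w^2=\zeta$ as $\zeta$ circles the origin once counterclockwise. This is a positive half-twist. Hence the pointed monodromy of $\partial\Dcal_2$ is conjugate to
\[
D_\Lambda\circ T_1\circ\dots\circ T_m ,
\]
where the $T_j$ are positive half-twists in disjoint disks of $F\setminus\Lambda$, one for each saddle.

Since $\beta$ vanishes along $\Lambda$ and $d\beta>0$, Stokes' theorem shows that every component of $F\setminus\Lambda$ reaches the binding. We may therefore slide all the disks, in the complement of $\Lambda$, to distinct places next to $\Gamma$. The braid becomes a union of closures of the trivial 1-braid and of the 2-braid $\sigma_1$, lying in disjoint Darboux balls along the binding. Each is an unknot, and has $sl=-1$ by Bennequin's formula (exponent sum minus number of strands). So $\partial\Dcal_2$ is a max-$sl$ unlink.

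\emph{The symplectic condition.} Parametrize $S'\cap\{t\ge-1\}$ by $(y,f/\delta)$, where $(y,f)$ runs over the levels $|f|\le\delta$ of the surface before the last retiming. Then $\omega=d(g\alpha)$ pulls back to
\[
\delta^{-1}(\partial_tg)\,df\wedge y^*\alpha+y^*d_Y(g\alpha),
\]
with $g$ evaluated at heights in $[-1,1]$. The second term is bounded, and is positive near the saddles, uniformly in $\delta$. The first term is nonnegative, and for small $\delta$ it dominates away from the saddles. So $S'$ is symplectic for $t\ge-1$. It is also symplectic near its minima.

To treat the rest, let $\varphi^s$ be the Liouville flow. For a nondecreasing function $\kappa$ with $\kappa(1)=0$, put $\Phi_\kappa(x)=\varphi^{\kappa(\rho(x))}(x)$. This is a diffeomorphism of $W$ that preserves each oriented trajectory, so $Z$ is gradient-like for $\rho\circ\Phi_\kappa^{-1}$. Since $\lambda(Z)=0$,
\begin{equation}\label{eq:stretch}
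\Phi_\kappa^*\lambda=e^{\kappa(\rho)}\lambda,\qquad
\Phi_\kappa^*\omega=e^{\kappa(\rho)}\bigl(\omega+\kappa'(\rho)\,d\rho\wedge\lambda\bigr).
\end{equation}
Thus $\Phi_\kappa(S')$ is positive ascending for $(\lambda,\rho\circ\Phi_\kappa^{-1})$.

The part of $S'$ on which $\omega\le0$ is compact and lies in $\{t<-1\}$, and $d\rho\wedge\lambda>0$ there. Choose $\kappa$ equal to $0$ on $[-1,1]$, with $\kappa'$ large on that part. Then $S^1=\Phi_\kappa(S')$ is symplectic. The map $\Phi_\kappa$ is the identity on $\{\rho\ge-1\}$, which contains $W_2$ and $\partial W$. So conditions (1) and (2) of Definition~\ref{def:bridge} persist, and $S^1$ is in bridge position. The required isotopy is the one from $S$ to $S'$, followed by $\Phi_{s\kappa}(S')$ with the functions $\rho\circ\Phi_{s\kappa}^{-1}$.

Finally, suppose that $S$ is symplectic. By \eqref{eq:stretch}, the functions $\kappa$ that make the image of a given surface symplectic form a convex set. The zero function works for $S$. By compactness, $\kappa_1(t)=N(t-1)$ with $N$ large works for every surface in the isotopy from $S$ to $S'$. So we can pass through symplectic surfaces from $S$ to $\Phi_{\kappa_1}(S)$, then to $\Phi_{\kappa_1}(S')$, and then to $S^1$.
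\end{proof}

\begin{remark}
By \eqref{eq:stretch}, one may instead keep $\rho$ fixed throughout, stop at $S'$, and replace $\lambda$ by $e^{\kappa(\rho)}\lambda$. This rescaling takes place inside $W_1$ and does not change which surfaces are positive ascending.
\end{remark}

\end{document}
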